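\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remax}[subsubsection]{Remark}
\newtheorem{exemx}[subsubsection]{Example}
\newenvironment{rema}{\begin{remax}}{\hfill$\diamondsuit$\end{remax}}
\newenvironment{exem}{\begin{exemx}}{\hfill$\diamondsuit$\end{exemx}}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\sM}{\mathsf M}
\newcommand{\sL}{\mathsf L}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
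\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Primitive ideals for truncated currents]{Primitive ideals and localization for truncated-current Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truncated-current Lie algebras are the jet schemes of reductive Lie algebras. In every type, and for every truncation, we determine how far their enveloping algebras obey the theorems of Duflo and Beilinson--Bernstein. Each central character generates a completely prime primitive ideal, and we decide when it is maximal. The annihilators of Verma modules are centrally generated, and those of simple highest-weight modules are classified, along with their inclusions. Kostant's problem is solved for Verma modules, and it is reduced to the reductive case for their simple quotients.

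The proofs rest on: (i) a nonnegative filtration, whose semiclassical limits are the jet schemes of the fibres of the adjoint quotient; and (ii) a Jordan decomposition for two-sided ideals, with respect to the leading coefficient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, statements, layout}

\subsection{Main aim}

Let $G$ be a connected complex reductive group, with Lie algebra $\mf g$. For an integer $s\geq1$, consider the \emph{truncated-current Lie algebra} (= TCLA, a.k.a.\ Takiff algebra) and its enveloping algebra:
\[
\mf g_s\coloneqq\mf g\otimes\C[\varpi]/(\varpi^s),\qquad \mc U\coloneqq U(\mf g_s).
\]
Our subject is the two-sided ideals of $\mc U$, and their relation with highest-weight modules.

\subsubsection{}\label{sec:questions}

More precisely, we address the following questions for $s\geq2$:
\begin{enumerate}
\item whether the minimal primitive ideals, and the annihilators of Verma modules, are centrally generated, and when they are maximal;
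\item which primitive ideals annihilate simple highest-weight modules, and how they are ordered;
\item whether all $\ad$-finite endomorphisms of a highest-weight module come from $\mc U$ (\emph{Kostant's problem});
\item and whether $\mc U$-modules localize on the jet schemes of the flag variety.
\end{enumerate}

\subsection{Some background/motivation}

\subsubsection{}

For $s=1$ these questions are at the heart of the classical theory. Duflo proved that the annihilator of a Verma module is centrally generated~\cite{Du75}, and that every primitive ideal annihilates a simple highest-weight module~\cite{Du77}. Kostant's problem has a positive answer for all Verma modules, but not for all simple ones~\cite{Jo}. Localization is due to Beilinson--Bernstein~\cite{BB}.

\subsubsection{}

For $s\geq2$, the centre of $\mc U$ was described by Ra\"is--Tauvel and Geoffriau~\cite{RT,Ge}. Eisenbud--Frenkel showed that the null cone is integral, and that $\mc U$ is free over its centre~\cite[App.]{Mu}. Wilson found the simplicity criterion for Verma modules~\cite{Wi}. The category $\mc O$ was studied by Mazorchuk--S\"oderberg~\cite{MS} and Chaffe~\cite{Ch}, and then in general by Chaffe--Topley~\cite{CT}, who reduce it to Levi subalgebras through twisting and parabolic induction. Further interest comes from irregular-singular connections, whose principal parts are elements of the dual of $\mf g_s$, cf.~\cite{CFRW}.

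Much less is known about two-sided ideals. For $\mf g=\mf{sl}_2$ and $s=2$, the prime ideals were listed by Bavula--Lu~\cite{BL}, and the central quotients were studied by Zhu~\cite{Zh}. To our knowledge, the questions of \S~\ref{sec:questions} have not been answered in higher rank. There is also the general theory of Duflo and Moeglin--Rentschler~\cite{Du82,MR}, which parameterizes the primitive ideals of any algebraic Lie algebra through coadjoint orbits and primitive ideals for reductive stabilizers. The shape of Cor.~\ref{cor:poset} agrees with it, but we do not use it.

\subsection{Main results}

Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$, with roots $\Phi\supseteq\Phi^+$ and Weyl group $W$. Let $\pi=(p_1,\dots,p_r)\colon\mf g\to\C^r$ be given by free homogeneous generators of $\C[\mf g]^G$.

\subsubsection{}

Choose an invariant nondegenerate symmetric form $(\cdot\mid\cdot)$ on $\mf g$. We identify $\mf t^\vee\simeq\mf t$, and $\Sym(\mf g_s)\simeq\C[\mf g_s]$, by viewing $X\varpi^i$ as the function
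\begin{equation}\label{eq:duality}
x=\sum_{k=0}^{s-1}x_k\varpi^k\longmapsto(X\mid x_{s-1-i}).
\end{equation}
For $0\leq k<s$, let $p_j^{(k)}\in\C[\mf g_s]$ be the coefficient of $\varpi^k$ in $p_j(x)$, and let $z_{j,k}\in\mc U$ be its symmetrization. The $z_{j,k}$ freely generate the centre~\cite{RT}. Hence a central character is a tuple
\[
\chi=(\chi_0,\dots,\chi_{s-1}),\qquad\chi_k\coloneqq\bigl(\chi(z_{1,k}),\dots,\chi(z_{r,k})\bigr)\in\C^r,
\]
and we put $\mc U_\chi\coloneqq\mc U/\mc U\ker\chi$.

A \emph{weight} is an element $\lambda=(\lambda_0,\dots,\lambda_{s-1})\in\mf t_s^\vee$, where $\lambda_i\in\mf t^\vee$ is the restriction to $\mf t\varpi^i$. Its \emph{leading coefficient} is $\lambda_{s-1}$. The Verma module $\sM(\lambda)\coloneqq\mc U\otimes_{U(\mf b_s)}\C_\lambda$ has a central character $\chi_\lambda$, and a unique simple quotient $\sL(\lambda)$.

\begin{theo}[cf.~\S\S~\ref{sec:central}--\ref{sec:verma}]\label{thm:A}
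Let $s\geq2$. For all $\chi$ and $\lambda$:
\begin{enumerate}
\item the algebra $\mc U_\chi$ is a \emph{primitive domain};
\item it is \emph{simple} if and only if $\chi_1\notin\mathrm d\pi_x(\mf g)$ for every nonregular $x\in\pi^{-1}(\chi_0)$;
\item and $\Ann\sM(\lambda)=\mc U\ker\chi_\lambda$.
\end{enumerate}
\end{theo}

\subsubsection{}

So the first theorem of Duflo holds with no restriction. The other classical statements all fail on one and the same set of weights.

Call a highest-weight module \emph{Kostant-positive} if the enveloping algebra surjects onto its $\ad$-finite endomorphisms. Denote by $\mc D_\lambda$ the sheaf of $\lambda$-twisted differential operators, normalized as in \S~\ref{sec:tdo}.

\begin{theo}[cf.~\S~\ref{sec:proofB}]\label{thm:B}
Let $s\geq2$. The following are equivalent:
\begin{enumerate}
\item the leading coefficient of $\lambda$ is \emph{regular};
\item $\sM(\lambda)$ is Kostant-positive;
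\item global sections give an equivalence from quasicoherent $\mc D_\lambda$-modules on $G_s/B_s$ to $\mc U_{\chi_\lambda}$-modules;
\item $\mc U_{\chi_\lambda}$ is simple;
\item every primitive ideal containing $\ker\chi_\lambda$ is the annihilator of a simple highest-weight module.
\end{enumerate}
\end{theo}

\subsubsection{}

For arbitrary weights, the correct statements involve the \emph{irregular type} $Q=Q_\lambda\coloneqq(\lambda_1,\dots,\lambda_{s-1})$. For $\alpha\in\Phi$, let $d_\alpha$ be the largest $i\geq1$ such that $\lambda_i(\alpha^\vee)\neq0$, or $d_\alpha\coloneqq0$ if there is none. The centralizer $L_Q\subseteq G$ of $Q$ has root system $\Phi_Q=\{\alpha\mid d_\alpha=0\}$. Set
\begin{equation}\label{eq:shift}
\delta_Q\coloneqq\frac12\sum_{\alpha\in\Phi^+\setminus\Phi_Q}(d_\alpha+1)\,\alpha .
\end{equation}
The \emph{residual module} $\sE(\lambda)$ is the simple $\mf l_Q$-module of highest weight $\lambda_0+\delta_Q$, with respect to $\mf b\cap\mf l_Q$.

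\begin{theo}[cf.~\S~\ref{sec:simple}]\label{thm:C}
For all weights $\lambda,\mu$:
\begin{enumerate}
\item one has $\Ann\sL(\lambda)\subseteq\Ann\sL(\mu)$ if and only if there is $w\in W$ such that
\[
w(Q_\lambda)=Q_\mu,\qquad w\bigl(\Ann\sE(\lambda)\bigr)\subseteq\Ann\sE(\mu);
\]
\item every prime ideal containing $\Ann\sL(\lambda)$ is the annihilator of a simple highest-weight module;
\item and $\sL(\lambda)$ is Kostant-positive if and only if $\sE(\lambda)$ is.
\end{enumerate}
\end{theo}

By Duflo's theorem for $\mf l_Q$, this yields:

\begin{coro}\label{cor:poset}
The poset of annihilators of simple highest-weight $\mf g_s$-modules is the disjoint union of the primitive spectra of the algebras $U(\mf l_Q)$, with one irregular type $Q$ in each $W$-orbit.
\end{coro}

\subsubsection{}

Finally, for $1\leq i<s$ let $\mf l^i\subseteq\mf g$ be the centralizer of $\lambda_i,\dots,\lambda_{s-1}$. Say that $Q$ is \emph{adapted} if all the $\mf l^i$ are standard Levi subalgebras; each $W$-orbit contains such a type. Then the parabolic subalgebras $\mf p^i\coloneqq\mf b+\mf l^i$ increase with $i$, and $\lambda$ extends to a character of the Lie subalgebra
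\[
\mf h_Q\coloneqq\mf b\oplus\mf p^1\varpi\oplus\dots\oplus\mf p^{s-1}\varpi^{s-1}\subseteq\mf g_s ,
\]
vanishing on root vectors. (Cf.\ the polarizations of~\cite{CFRW}.) Let $H_Q\subseteq G_s$ be the corresponding closed connected subgroup.

\begin{theo}[cf.~\S~\ref{sec:proofD}]\label{thm:D}
Suppose that $Q=Q_\lambda$ is adapted, and set $X_Q\coloneqq G_s/H_Q$. Then:
\begin{enumerate}
\item the map $\mc U\to\Gamma(X_Q,\mc D_\lambda)$ is \emph{surjective};
\item and $X_Q$ is $\mc D_\lambda$-affine if and only if the flag variety of $L_Q$ is $\mc D_{\lambda_0}$-affine. In particular, this holds if $(\lambda_0+\rho)(\alpha^\vee)\notin\mathbb Z_{\geq0}$ for all $\alpha\in\Phi_Q\cap\Phi^+$.
\end{enumerate}
\end{theo}

\begin{rema}
Two things are \emph{not} done here. Thm.~\ref{thm:C}~(3) only reduces Kostant's problem to the reductive case. Moreover, we do not list the primitive ideals which are neither minimal nor of highest weight, except for $\mf{sl}_2$ (cf.~Exmp.~\ref{ex:sl2}).
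\end{rema}

\subsection{Layout}

In \S~\ref{sec:setup} we gather facts on jet schemes, and we define the filtration. In \S\S~\ref{sec:central}--\ref{sec:verma} we prove Thm.~\ref{thm:A}, and we find the obstruction to Kostant's problem. In \S~\ref{sec:jordan} we establish the Jordan decomposition. It is then used recursively, in \S~\ref{sec:simple} for Thm.~\ref{thm:C}, and in \S~\ref{sec:localization} for Thmm.~\ref{thm:D} and~\ref{thm:B}. App.~\ref{sec:proofs} contains the proofs of three auxiliary lemmas.

\subsection{Conventions, notation, etc.}

\begin{itemize}
\item Everything is defined over $\C$. Ideals of noncommutative algebras are two-sided. We assume $s\geq2$, except in the base of the inductions of \S\S~\ref{sec:simple}--\ref{sec:localization}.
\item Filtrations are increasing, exhaustive, and indexed by $\mathbb Z_{\geq0}$. Hence a filtered map is strictly injective (resp.\ bijective) as soon as its associated graded is injective (resp.\ bijective).
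\item For a scheme $S$, the \emph{jet scheme} $S_s$ parameterizes its $\C[\varpi]/(\varpi^s)$-points. Rescaling $\varpi$ defines the \emph{jet grading} on the direct image of $\mc O_{S_s}$ to $S$. The pieces of degrees $0$ and $1$ are $\mc O_S$ and $\Omega^1_S$.
\item The ideal of a subset $S\subseteq\mf g$ is written $\mf a_S\subseteq\C[\mf g]$. The nilradical of $\mf b$ is $\mf u$, the opposite one is $\mf u^-=\operatorname{Lie}(U^-)$, and $\rho$ is the half-sum of positive roots.
\item For algebraic groups $H\subseteq K$ and a rational $H$-module $E$, put $\Ind_H^KE\coloneqq(\C[K]\otimes E)^H$. These are the sections of the equivariant sheaf on $K/H$ with fibre $E$. Equivariant quasicoherent sheaves on $K/H$ are flat, and taking the fibre is an equivalence with rational $H$-modules.
\end{itemize}

\section{Jets, filtrations, differential operators}\label{sec:setup}

\subsection{Fibres of the adjoint quotient}\label{sec:fibres}

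Choose $\xi\in\mf t$, with centralizer $L\subseteq G$. Let $\mc N_{\mf l}\subseteq\mf l$ be the nilpotent cone, and set
\[
Z\coloneqq\pi^{-1}\bigl(\pi(\xi)\bigr),\qquad Z'\coloneqq\xi+\mc N_{\mf l},\qquad\widetilde Z\coloneqq G\times^B(\xi+\mf u).
\]

\subsubsection{}\label{sec:classical}

We use the following classical facts~\cite{Ko,He,Sl}.
\begin{enumerate}
\item The scheme $Z$ is an integral, normal complete intersection of codimension $r$. Its regular elements form a dense orbit, and $\mathrm d\pi_x$ is onto if and only if $x$ is regular.
\item The map $G\times^LZ'\to Z$ is an isomorphism. (It is bijective by the Jordan decomposition, and $Z$ is normal.) In particular, taking nilpotent parts is a morphism $Z\to\mf g$.
\item The nonregular locus of $Z$ is the union of the closures of finitely many orbits of codimension $2$, the \emph{subregular} ones.
\item The map $\widetilde Z\to Z$ is a resolution, and $Z$ has rational singularities. So $H^1(\widetilde Z,\mc O)=0$.
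\end{enumerate}

\subsubsection{}\label{sec:mustata}

By Musta\c t\u a's theorem~\cite{Mu}, the jet schemes of a local complete intersection with rational singularities are reduced and irreducible. Thus $Z_s$ is \emph{integral}, of dimension $s\dim Z$. The jets based at regular elements form a dense $G_s$-orbit, because a smooth surjection is surjective on jets.

\subsection{The jet filtration}\label{sec:filtration}

Filter $\mc U$ by putting $\mf g\varpi^i$ in degree $s-1-i$. This is a filtration of Kazhdan type, as for finite $W$-algebras. The bracket lowers the total degree by $s-1>0$, and so the PBW theorem gives:
\begin{enumerate}
\item $\gr\mc U=\C[\mf g_s]$, with the jet grading, and the symmetrization $\sym\colon\C[\mf g_s]\to\mc U$ is a $G_s$-equivariant splitting of the filtration;
\item $\ad(X\varpi^i)$ lowers degrees by $i$, and the induced map is the usual action on $\C[\mf g_s]$; hence $\gr I$ is $G_s$-stable for every ideal $I$;
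\item $\mc U^{\leq0}=\Sym(\mf g\varpi^{s-1})=\C[\mf g]$, and $\gr(\mc U\mf a)=\C[\mf g_s]\,\mf a$ for every ideal $\mf a\subseteq\C[\mf g]$. If $\mf a$ is $G$-stable, then $\mc U\mf a=\mf a\,\mc U$.
\end{enumerate}

\begin{lemm}\label{lem:regular}
Let $S\subseteq\mf g$ be an irreducible closed Cohen--Macaulay subvariety, and set $M\coloneqq\mc U/\mc U\mf a_S$. Let $z_1,\dots,z_m\in\mc U$ be central, with symbols $f_1,\dots,f_m$ of positive degrees. Suppose that their common zero locus in $\{x\in\mf g_s\mid x_0\in S\}$ has codimension at least $m$. Then
\[
\gr\Bigl(M\Big/\sum_jz_jM\Bigr)=\gr M\big/(f_1,\dots,f_m)\neq0 .
\]
\end{lemm}

\begin{proof}[Proof deferred to \S~\ref{proof:regular}]
\end{proof}

\subsection{Finite endomorphisms and twisted differential operators}\label{sec:tdo}

Let $K$ be a connected algebraic group, and $M$ a $\mf k$-module. Denote by $\mc L(M)\subseteq\End_\C(M)$ the sum of the finite-dimensional $\ad_{\mf k}$-stable subspaces whose action integrates to $K$. For a finite-dimensional rational $K$-module $V$, one has
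\begin{equation}\label{eq:finite}
\Hom_K\bigl(V,\mc L(M)\bigr)=\Hom_{\mf k}(V\otimes M,M).
\end{equation}
We call $M$ \emph{Kostant-positive} if $U(\mf k)\to\mc L(M)$ is onto.

\begin{rema}
For a highest-weight $\mf g_s$-module, $\mc L(M)$ contains all the $\ad$-finite endomorphisms. Indeed, on a finite-dimensional $\ad$-stable subspace the centre of $\mf g_s$ acts by zero, the radical of the perfect Lie algebra $[\mf g,\mf g]_s$ acts nilpotently, and the $\mf t$-weights lie in the root lattice.
\end{rema}

\subsubsection{}

Let $H\subseteq K$ be closed and connected, let $\lambda$ be a character of $\mf h$, and set $X\coloneqq K/H$. Consider the isotropy subbundle $\mf h^\circ\subseteq\mf k\otimes\mc O_X$, and the equivariant map $\lambda^\circ\colon\mf h^\circ\to\mc O_X$ defined by $\lambda$. Then $\mc D_\lambda$ is the quotient of the smash product $U(\mf k)\otimes\mc O_X$ by the relations
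\begin{equation}\label{eq:relations}
y=\lambda^\circ(y),\qquad y\in\mf h^\circ .
\end{equation}
Functions are written on the \emph{right}, so that the fibre of $\mc D_\lambda$ at the base point is $U(\mf k)\otimes_{U(\mf h)}\C_\lambda$.

The variety $X$ is \emph{$\mc D_\lambda$-affine} if every nonzero quasicoherent $\mc D_\lambda$-module has nonzero sections and no higher cohomology. In this case $\Gamma$ is an equivalence with modules for $\Gamma(X,\mc D_\lambda)$, cf.~\cite{BB}. The next fact is standard, cf.~\cite{BoBr}.

\begin{lemm}\label{lem:sections}
The action on the fibre is an isomorphism
\[
\Gamma(X,\mc D_\lambda)\xrightarrow{\ \simeq\ }\mc L\bigl(U(\mf k)\otimes_{U(\mf h)}\C_\lambda\bigr).
\]
\end{lemm}

\begin{proof}[Proof deferred to \S~\ref{proof:sections}]
\end{proof}

\section{Central quotients}\label{sec:central}

\subsection{Primitivity}

Fix a central character $\chi$, and let $Z\coloneqq\pi^{-1}(\chi_0)$.

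\begin{prop}\label{prop:central}
One has $\gr\mc U_\chi=\C[Z_s]$. Moreover, each nonzero prime ideal of $\mc U_\chi$ contains the image of $\mf a_S$, for some subregular orbit $S\subseteq Z$.
\end{prop}

\begin{proof}
The elements $z_{j,0}-\chi(z_{j,0})$ generate $\mf a_Z$. For $k\geq1$ the symbol of $z_{j,k}-\chi(z_{j,k})$ is $p_j^{(k)}$, and these $r(s-1)$ functions cut out $Z_s$ in $\{x\mid x_0\in Z\}$. By \S~\ref{sec:mustata} the codimension is $r(s-1)$, and Lem.~\ref{lem:regular} gives the first statement.

Let $I\subseteq\mc U_\chi$ be a nonzero ideal. The zero locus of $\gr I$ is a proper, closed, $G_s$-stable subset of $Z_s$. It misses the dense orbit, and so it lies over the nonregular locus of $Z$. By the Nullstellensatz, $\gr I$ contains a power of $\prod_S\mf a_S$, where $S$ runs over the subregular orbits. This power lies in degree zero, so it is contained in $I$ itself. Finally, $\mc U\mf a_S\cdot\mc U\mf a_{S'}=\mc U\mf a_S\mf a_{S'}$, and therefore a prime $I$ contains one of the factors.
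\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:A}~(1)]
The algebra $\mc U_\chi$ is a domain, since $Z_s$ is integral. Prime ideals of enveloping algebras are intersections of primitive ones~\cite[3.1.15]{Di}. But all the nonzero primitive ideals of $\mc U_\chi$ contain $\prod_S\mf a_S$, whose image in $\mc U_\chi^{\leq0}=\C[Z]$ is nonzero. Hence the zero ideal is primitive.
\end{proof}

\subsection{Simplicity}

\subsubsection{}\label{sec:subregular}

Let $S\subseteq Z$ be a subregular orbit, and choose $x\in S$. The preimage of $S$ in $Z_s$ has dimension at most $s\dim Z-1$, by irreducibility. Thus the fibre $Z_{s,x}$ of $Z_s\to Z$ satisfies
\begin{equation}\label{eq:fibre}
\dim Z_{s,x}\leq(s-1)\dim Z+1 .
\end{equation}
The same bound for first-order jets shows that $\mathrm d\pi_x$ has corank exactly one. Its image is thus the kernel of a linear form $c_S=(c_1,\dots,c_r)$ on $\C^r$.

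Put $p\coloneqq\sum_jc_jp_j$. By equivariance, all the partial derivatives $\partial_ap$ lie in $\mf a_S$. Moreover $p^{(1)}=\sum_a(\partial_ap)\,y_a$, for a basis $(y_a)$ of $\mf g\varpi^{s-2}$. Since $\mf g\varpi^{s-1}$ is an abelian ideal, one has $\sym(fy)=(fy+yf)/2$ for $f\in\C[\mf g]$ and $y\in\mf g_s$. Therefore
\begin{equation}\label{eq:central}
\sum_jc_jz_{j,1}\in\mc U\mf a_S .
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:A}~(2)]
The form $c_S$ kills the image of $\mathrm d\pi$ along the whole closure of $S$. By \S~\ref{sec:classical}~(3), the stated condition thus means that $c_S(\chi_1)\neq0$ for every subregular orbit $S\subseteq Z$.

If this holds, then~\eqref{eq:central} shows that each $\mf a_S$ generates the unit ideal of $\mc U_\chi$. By Prop.~\ref{prop:central} there is no nonzero prime ideal, so $\mc U_\chi$ is simple.

Conversely, suppose that $c_S(\chi_1)=0$. Choose $x\in S$, and an index $j_0$ with $c_{j_0}\neq0$. The module $M\coloneqq\mc U/\mc U\mf a_{\{x\}}$ is killed by the ideal $\mc U\mf a_S$. Consider the $r(s-1)-1$ central elements
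\[
z_{j,k}-\chi(z_{j,k}),\qquad k\geq1,\quad(j,k)\neq(j_0,1).
\]
Their symbols cut out $Z_{s,x}$ among the jets based at $x$, since the omitted symbol is a linear combination of the others there. By~\eqref{eq:fibre}, the codimension is at least $r(s-1)-1$. So Lem.~\ref{lem:regular} yields a nonzero quotient of $M$ on which they act by zero. By~\eqref{eq:central}, the element $z_{j_0,1}-\chi(z_{j_0,1})$ also acts by zero. This is a nonzero $\mc U_\chi$-module, killed by the nonzero image of $\mf a_S$.
\end{proof}

\begin{exem}\label{ex:sl2}
For $\mf g=\mf{sl}_2$, the only subregular orbit is $\{0\}$. So $\mc U_\chi$ is simple if and only if $(\chi_0,\chi_1)\neq(0,0)$, and every nonminimal primitive ideal contains $\mf g\varpi^{s-1}$. By recursion, the primitive spectrum of $\mc U$ is the disjoint union of $\C^s,\C^{s-1},\dots,\C^2$ and of that of $U(\mf{sl}_2)$. For $s=2$, cf.~\cite{BL,Zh}.
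\end{exem}

\section{Verma modules}\label{sec:verma}

\subsection{Annihilators}

Fix a weight $\lambda$, and use the notation of \S~\ref{sec:fibres} with $\xi\coloneqq\lambda_{s-1}$. Write $\chi\coloneqq\chi_\lambda$, so that $\chi_0=\pi(\xi)$. Consider the affine morphism
\[
\tau\colon G_s/B_s=(G/B)_s\longrightarrow G/B .
\]

\subsubsection{}

The vector field of $X\varpi^i$ lowers the jet degree of functions by $i$. Hence the total degree defines an algebra filtration on $\tau_*(\mc U\otimes\mc O)$, whose associated graded consists of the functions on $\mf g_s\times(G/B)_s$. Equip $\mc F\coloneqq\tau_*\mc D_\lambda$ with the quotient filtration.

\begin{prop}\label{prop:graded}
The sheaf $\gr\mc F$ is the direct image to $G/B$ of the structure sheaf of $\widetilde Z_s=G_s\times^{B_s}(\xi+\mf u_s)$.
\end{prop}

\begin{proof}
The isotropy subbundle is stable under the rescaling of $\varpi$, so its direct image is graded. Each $\lambda_i$ is by itself a character of $\mf b_s$. If $y$ is a local section of degree $k$, then $\lambda_i^\circ(y)$ has degree $k-(s-1-i)$. Thus the relations~\eqref{eq:relations} have the symbols $y-\lambda_{s-1}^\circ(y)$. These are the equations of the affine subbundle $\widetilde Z_s\subseteq\mf g_s\times(G/B)_s$, whose functions therefore surject onto $\gr\mc F$.

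Over the big cell $U^-\subseteq G/B$, the functions on $\widetilde Z_s$ are $\Sym(\mf u_s^-)\otimes\C[U_s^-]$. On the other hand, the filtered map $U(\mf u_s^-)\otimes\C[U_s^-]\to\mc F(U^-)$ is bijective. Since it is surjective on the associated graded, it identifies the two filtrations. This proves the statement on the big cell, and its $G$-translates cover $G/B$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:A}~(3)]
By Lem.~\ref{lem:sections}, the ideal $\Ann\sM(\lambda)$ is the kernel of $\mc U\to\Gamma(\mc F)$. So there is a filtered map $\mc U_\chi\to\Gamma(\mc F)$. By Propp.~\ref{prop:central} and~\ref{prop:graded}, it induces
\begin{equation}\label{eq:pullback}
\C[Z_s]=\gr\mc U_\chi\longrightarrow\gr\Gamma(\mc F)\hookrightarrow\C[\widetilde Z_s],
\end{equation}
which is the pullback along $\widetilde Z_s\to Z_s$. The image of the latter contains the dense orbit, and $Z_s$ is integral. Hence~\eqref{eq:pullback} is injective, and $\mc U_\chi\to\Gamma(\mc F)$ is strictly injective.
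\end{proof}

\subsection{An obstruction in degree one}

\begin{prop}\label{prop:negative}
If $\xi$ is not regular, then $\sM(\lambda)$ is \emph{not} Kostant-positive.
\end{prop}

\begin{proof}
Let $q\colon\widetilde Z\to G/B$ be the projection, which is affine. Prop.~\ref{prop:graded} gives an exact sequence
\[
0\longrightarrow q_*\mc O_{\widetilde Z}\longrightarrow\mc F^{\leq1}\longrightarrow q_*\Omega^1_{\widetilde Z}\longrightarrow0 .
\]
Since $H^1(\widetilde Z,\mc O)=0$, every global 1-form on $\widetilde Z$ lifts to $\Gamma(\mc F^{\leq1})$. Suppose that $\sM(\lambda)$ is Kostant-positive. By strictness, each such lift comes from $\mc U^{\leq1}$. Then, by~\eqref{eq:pullback}, every 1-form on $\widetilde Z$ is the pullback of a polynomial 1-form on $\mf g$. We exhibit one which is not.

View $\widetilde Z$ as a variety of pairs $(\mf b',x)$, with $x$ in the Borel subalgebra $\mf b'$. By \S~\ref{sec:classical}~(2), replacing $x$ with its nilpotent part is a morphism
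\[
\widetilde Z\longrightarrow G\times^B\mf u=\mathrm T^*(G/B).
\]
Let $\theta$ be the pullback of the Liouville form. Put $B_L\coloneqq B\cap L$, and restrict $\theta$ along
\[
\mathrm T^*(L/B_L)=L\times^{B_L}(\mf u\cap\mf l)\longrightarrow\widetilde Z,\qquad[l,y]\longmapsto[l,\xi+y].
\]
The result is the Liouville form $\theta_L$ of $\mathrm T^*(L/B_L)$.

If $\theta$ came from $\mf g$, then $\theta_L$ would be the pullback of a polynomial 1-form $\eta$ on $\mf l$, along the moment map $[l,y]\mapsto\Ad_l(y)$. Now $\theta_L$ has weight one for the dilation of the fibres, so we may replace $\eta$ by its component of weight one. This component has constant coefficients, whence $\mathrm d\theta_L=0$. That is absurd, as $\dim(L/B_L)>0$.
\end{proof}

\section{Interlude: Jordan decomposition}\label{sec:jordan}

\subsection{Semiclassical setup}

Keep the notation of \S~\ref{sec:fibres}. Choose a parabolic subgroup $P=L\ltimes N$, and write $\mf g=\mf n^-\oplus\mf l\oplus\mf n$. Set
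\[
\mc X\coloneqq\{x\in\mf g_s\mid x_0\in Z\},\qquad\mc Y\coloneqq\{y\in\mf l_s\mid y_0\in Z'\}.
\]
The following is a jet version of classical facts. For $y_0=\xi$, the second isomorphism appears in~\cite{CRY}.

\begin{lemm}\label{lem:jordan}
The variety $G_s/L_s$ is affine, and the Adjoint action gives isomorphisms
\[
G_s\times^{L_s}\mc Y\xrightarrow{\ \simeq\ }\mc X,\qquad N_s\times\mc Y\xrightarrow{\ \simeq\ }\mc Y+\mf n_s .
\]
\end{lemm}

\begin{proof}[Proof deferred to \S~\ref{proof:jordan}]
\end{proof}

In particular, the functor $\Ind\coloneqq\Ind_{L_s}^{G_s}$ is exact and faithful, and the evaluation $\Ind E\to E$ at the identity is onto.

\subsection{Quantum version}

Consider the filtered algebras
\[
\mc U_Z\coloneqq\mc U/\mc U\mf a_Z,\qquad\mc V\coloneqq U(\mf l_s)/U(\mf l_s)\mf a',
\]
where $\mf a'\subseteq\C[\mf l]=\Sym(\mf l\varpi^{s-1})$ is the ideal of $Z'$. By \S~\ref{sec:filtration}~(3), their associated graded algebras are $\C[\mc X]$ and $\C[\mc Y]$.

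\subsubsection{}

Let $\phi\colon\mc U\to U(\mf l_s)$ be the projection along $\mf n_s^-\mc U+\mc U\mf n_s$. It is a filtered, $L_s$-equivariant map of $U(\mf l_s)$-bimodules, and $\gr\phi$ is the restriction of functions to $\mf l_s$. For $p\in\C[\mf g]^G\subseteq\mc U$, one has $p-p|_{\mf l}\in\mc U\mf n_s$. Hence $\phi$ descends to a map $\phi\colon\mc U_Z\to\mc V$. For the same reason, a $\mc V$-module $E$ induces a $\mc U_Z$-module
\[
\Delta E\coloneqq\mc U\otimes_{U(\mf p_s)}E=E\oplus\mf n_s^-\Delta E,
\]
letting $\mf n_s$ act on $E$ by zero. The $\mf l_s$-linear projection $\pr\colon\Delta E\to E$ satisfies $\pr(ue)=\phi(u)e$, for $u\in\mc U_Z$ and $e\in E$.

\begin{theo}\label{thm:jordan}
Let $E$ be any $\mc V$-module. Then:
\begin{enumerate}
\item if $E$ is simple, so is $\Delta E$;
\item $\Delta E$ is Kostant-positive if and only if $E$ is;
\item one has $\Ann\Delta E=(\Ann E)^\dagger$, where
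\[
J^\dagger\coloneqq\{u\in\mc U_Z\mid\phi(\Ad_gu)\in J\text{ for all }g\in G_s\};
\]
\item and the maps $I\mapsto\phi(I)$ and $J\mapsto J^\dagger$ are mutually inverse, inclusion-preserving bijections between the ideals of $\mc U_Z$ and those of $\mc V$. If $I$ is prime, so is $\phi(I)$.
\end{enumerate}
\end{theo}

In the category $\mc O$, the first statement is due to Chaffe--Topley~\cite{CT}. The proof uses covariant symbols, as in the reductive case~\cite{KST}.

\begin{lemm}\label{lem:symbols}
The following maps are bijective:
\begin{align*}
\sigma&\colon\mc U_Z\longrightarrow\Ind\mc V,&\sigma(u)(g)&\coloneqq\phi(\Ad_{g^{-1}}u),\\
\beta&\colon\Delta E\longrightarrow\C[N_s]\otimes E,&\beta(m)(n)&\coloneqq\pr(n^{-1}m).
\end{align*}
\end{lemm}

\begin{proof}
Filter $\C[G_s]\otimes\mc V$ by the total degree, using the jet grading on the first factor. By \S~\ref{sec:filtration}~(1), the map $\sigma$ is filtered, and $\gr\sigma$ is the pullback along $G_s\times\mc Y\to\mc X$. By \S~\ref{sec:filtration}~(2), the symbol of an $L_s$-invariant element is $L_s$-invariant. So there is a factorization
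\[
\C[\mc X]\longrightarrow\gr(\Ind\mc V)\hookrightarrow\C[G_s\times\mc Y]^{L_s}.
\]
The composition is bijective by Lem.~\ref{lem:jordan}. Hence so is the first arrow, and so is $\sigma$.

The map $\beta$ is defined because $\mf n_s$ acts locally nilpotently on $\Delta E$. It is a natural transformation between exact functors which commute with direct sums, so we may take $E=\mc V$. Then $\Delta\mc V=\mc U/(\mc U\mf n_s+\mc U\mf a')$ has associated graded $\C[\mc Y+\mf n_s]$, by PBW, and the $N_s$-action on it comes from the Adjoint action on $\mc U$. As above, $\gr\beta$ is the pullback along the second isomorphism of Lem.~\ref{lem:jordan}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:jordan}]
(1) By the bijectivity of $\beta$, the space of $\mf n_s$-invariants of $\Delta E$ is $E$. Every nonzero submodule contains a nonzero invariant, and $E$ generates $\Delta E$.

(2)--(3) Let $V$ be a finite-dimensional rational $G_s$-module. By $\beta$ and Frobenius reciprocity for $N_s$, composing with $\pr$ is an $\mf l_s$-equivariant bijection
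\[
\Hom_{\mf n_s}(V\otimes E,\Delta E)\longrightarrow\Hom_\C(V\otimes E,E).
\]
Take $\mf l_s$-invariants, and use $V\otimes\Delta E\simeq\mc U\otimes_{U(\mf p_s)}(V\otimes E)$. This gives
\[
\Hom_{\mf g_s}(V\otimes\Delta E,\Delta E)=\Hom_{\mf p_s}(V\otimes E,\Delta E)=\Hom_{\mf l_s}(V\otimes E,E).
\]
Since $V$ is arbitrary, \eqref{eq:finite} shows that $a\mapsto\pr\circ\,a|_E$ induces an isomorphism $\mc L(\Delta E)\simeq\Ind\mc L(E)$. Together with $\sigma$, it identifies the map $\mc U_Z\to\mc L(\Delta E)$ with the image of $\mc V\to\mc L(E)$ under $\Ind$. This functor is exact and faithful, and both statements follow.

(4) If $J$ is an ideal, then so is $J^\dagger=\Ann\Delta(\mc V/J)$. It equals $\sigma^{-1}(\Ind J)$, and so $\phi(J^\dagger)=J$, by the surjectivity of the evaluation.

Conversely, let $I$ be an ideal, and put $I'\coloneqq\phi(I)^\dagger$. Then $I\subseteq I'$ and $\phi(I)=\phi(I')$. By Lem.~\ref{lem:strict}, the $G_s$-stable ideals $\gr I$ and $\gr I'$ have the same image in $\C[\mc Y]$. But $\mc Y$ is the fibre of $\mc X\to G_s/L_s$, and so they coincide. Therefore $I=I'$.

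Finally, let $I$ be prime, and suppose that $J_1J_2\subseteq\phi(I)$. The module $\Delta(\mc V/J_1J_2)$ has the submodule $\Delta(J_2/J_1J_2)$, with quotient $\Delta(\mc V/J_2)$. By (3) it is killed by $J_1^\dagger J_2^\dagger$, so $J_1^\dagger J_2^\dagger\subseteq(J_1J_2)^\dagger\subseteq I$. Thus $I$ contains one of the $J_i^\dagger$, and $\phi(I)$ contains that $J_i$.
\end{proof}

\begin{lemm}\label{lem:strict}
For every ideal $I\subseteq\mc U_Z$, the image of $\gr I$ in $\C[\mc Y]$ is $\gr\phi(I)$.
\end{lemm}

\begin{proof}
The image is clearly contained in $\gr\phi(I)$. For the converse, take $0\neq v\in\phi(I)$, and choose $u\in I$ of minimal degree $k$ with $\phi(u)=v$. It is enough to show that the symbol $\bar u$ does not vanish on $\mc Y$.

Let $\mf m\subseteq\C[G_s/L_s]$ be the ideal of the base point, so that $\mf i\coloneqq\mf m\,\C[\mc X]$ is the ideal of $\mc Y$. The equivariant module $\C[\mc X]/\gr I$ is flat over $\C[G_s/L_s]$, whence
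\[
\mf i\cap\gr I=\mf i\cdot\gr I .
\]
Moreover, $\mf i$ is generated by the graded subspaces $\mf n_s^-$, $\mf n_s$, and $\mf a'$. So, if $\bar u\in\mf i$, there is an element $u'\in\mf n_s^-I+I\mf n_s+I\mf a'$ of degree $k$ with the same symbol as $u$. Then $\phi(u-u')=v$, against the minimality of $k$.
\end{proof}

\section{Simple highest-weight modules}\label{sec:simple}

\subsection{Moving the leading coefficient}

To apply Thm.~\ref{thm:jordan} to $\sL(\lambda)$, the centralizer of $\lambda_{s-1}$ must be a standard Levi subgroup. We arrange this with the twisting functors of~\cite{Ch,CT}, cf.~\cite{AS} for $s=1$, and we prove the properties that we need.

\begin{prop}\label{prop:reflection}
Let $\alpha$ be a simple root with $\lambda_{s-1}(\alpha^\vee)\neq0$, and let $w_\alpha$ be its reflection. Set
\[
\lambda'\coloneqq(w_\alpha\lambda_0-s\alpha,\,w_\alpha\lambda_1,\dots,w_\alpha\lambda_{s-1}).
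\]
Then:
\begin{enumerate}
\item $\Ann\sL(\lambda)=\Ann\sL(\lambda')$;
\item $\sL(\lambda)$ is Kostant-positive if and only if $\sL(\lambda')$ is;
\item and $w_\alpha$ carries the pair $\bigl(Q_\lambda,\sE(\lambda)\bigr)$ to $\bigl(Q_{\lambda'},\sE(\lambda')\bigr)$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $(\lambda')'=\lambda$. Let $f$ be a root vector for $-\alpha$, and put $f_i\coloneqq f\varpi^i$. These elements commute and are $\ad$-nilpotent, so they generate Ore sets. For a $\mc U$-module $M$, let $\sT M$ be the twist of
\[
M[f_0^{-1},\dots,f_{s-1}^{-1}]\Big/\sum_i\operatorname{im}M[f_j^{-1}\mid j\neq i]
\]
by a lift of $w_\alpha$ in $G$. As a vector space, $\sT M$ is the tensor product of $M$ with a fixed module over $\C[f_0,\dots,f_{s-1}]$. So $\sT$ is right exact, and it preserves short exact sequences of modules which are free over this ring.

We use two more formal properties. First, $\Ann M\subseteq\Ann\sT M$: indeed, ideals are stable under $G$ and under the locally nilpotent maps $\ad f_i$, so they can be moved past the $f_i^{-1}$. Second, $\sT(V\otimes M)\simeq V\otimes\sT M$ for every finite-dimensional rational $G_s$-module $V$. Indeed, $V$ is isomorphic to its twist, and it has a flag with zero action of the $f_i$ on the graded pieces. The latter shows that the $f_i$ act invertibly on the tensor product of $V$ with a localization of $M$, and that this product is the localization of $V\otimes M$.

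\emph{Rank one.} Let $\mf m\subseteq\mf g$ be the Levi subalgebra with roots $\pm\alpha$, and let $\mu$ be a weight with $\mu_{s-1}=\lambda_{s-1}$. The Verma $\mf m_s$-modules $\sM_{\mf m}(\mu)$ and $\sM_{\mf m}(\mu')$ are simple, by Thm.~\ref{thm:jordan}~(1). Before twisting, $\sT\sM_{\mf m}(\mu)$ has the basis $f_0^{-a_0}\cdots f_{s-1}^{-a_{s-1}}v$, with all $a_i\geq1$. The vector with all $a_i=1$ is killed by the $f_i$, and it has $\mf t$-weight $\mu_0+s\alpha$. For $h\in\mf t$ and $i\geq1$, one has $[h\varpi^i,f_j^{-1}]=\alpha(h)f_j^{-2}f_{i+j}$, and these terms vanish in the quotient. So $\mf t\varpi^i$ acts on that vector by $\mu_i$. After twisting, it is a highest-weight vector of weight $\mu'$. Comparing $\mf t$-characters yields $\sT\sM_{\mf m}(\mu)\simeq\sM_{\mf m}(\mu')$.

\emph{The general case.} Decompose $\sL(\lambda)=\bigoplus_\gamma\sL(\lambda)^\gamma$ into weight spaces for $\ker\alpha\subseteq\mf t$. By PBW, each summand is a quotient of the tensor product of $\sM_{\mf m}(\lambda)$ with a finite-dimensional rational module. Hence it is an $\mf m_s$-module of finite length $n_\gamma(\lambda)$, whose simple factors are Verma modules as above. It follows that the $\gamma$-weight space of $\sT\sL(\lambda)$ has the same length. The top one is $\sM_{\mf m}(\lambda')$, so $\sT\sL(\lambda)$ contains a highest-weight vector of weight $\lambda'$. Thus it has $\sL(\lambda')$ as a subquotient, and $n_\gamma(\lambda')\leq n_\gamma(\lambda)$. By symmetry these are equalities, and
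\[
\sT\sL(\lambda)\simeq\sL(\lambda').
\]

This proves (1), again by symmetry. For (2), a nonzero map $V\otimes\sL(\lambda)\to\sL(\lambda)$ is onto, and it stays so after applying $\sT$. Hence $\sT$ induces an injection
\[
\Hom_{\mf g_s}\bigl(V\otimes\sL(\lambda),\sL(\lambda)\bigr)\hookrightarrow\Hom_{\mf g_s}\bigl(V\otimes\sL(\lambda'),\sL(\lambda')\bigr).
\]
The source embeds in a $\mf t$-weight space of $V^\vee\otimes\sL(\lambda)$, so it is finite-dimensional. By symmetry, the two spaces have the same dimension. Now by~\eqref{eq:finite}, the module $\sL(\lambda)$ is Kostant-positive if and only if this is the dimension of $\Hom_{G_s}\bigl(V,\mc U/\Ann\sL(\lambda)\bigr)$, for all $V$. So (2) follows from (1).

For (3), write $Q,Q'$ for the two irregular types. The reflection permutes $\Phi^+\setminus\{\alpha\}$, and $d_\alpha=s-1$. Hence it carries $\mf b\cap\mf l_Q$ to $\mf b\cap\mf l_{Q'}$, and~\eqref{eq:shift} gives $\delta_{Q'}=w_\alpha\delta_Q+s\alpha$. Thus $\lambda'_0+\delta_{Q'}=w_\alpha(\lambda_0+\delta_Q)$.
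\end{proof}

\subsection{Recursion on the truncation}

\subsubsection{}\label{sec:descent}

If $L$ is the centralizer of $\xi$, there is a surjective algebra morphism $\mc V\to U(\mf l_{s-1})$. It sends $X\varpi^{s-1}$ to the scalar $(\xi\mid X)$, and it fixes $\mf l\varpi^i$ for $i<s-1$. We use it to view $\mf l_{s-1}$-modules as $\mc V$-modules. This preserves $\mc L(E)$, Kostant-positivity, and the inclusions between annihilators. Write $\bar\lambda\coloneqq(\lambda_0,\dots,\lambda_{s-2})$.

\begin{proof}[Proof of Thm.~\ref{thm:C}]
We argue by induction on $s$, for all reductive groups at once. If $s=1$, then $\sE(\lambda)=\sL(\lambda)$, and (1) and (3) are tautologies. Moreover, a prime ideal of $U(\mf g)$ with a central character is primitive~\cite[\S~8.5]{Di}, so (2) is Duflo's theorem~\cite{Du77}.

Let $s\geq2$. Fix $\xi\in W\lambda_{s-1}$ whose centralizer $L$ is standard, and take $P\supseteq B$. Consider a shortest sequence of simple reflections taking $\lambda_{s-1}$ to $\xi$. No step fixes the current element, so Prop.~\ref{prop:reflection} applies at each of them. We may therefore assume that $\lambda_{s-1}=\xi$.

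Both conditions in (1) force $\mu_{s-1}\in W\xi$; for the inclusion of annihilators, this is because $z_{j,0}$ acts on $\sL(\mu)$ by $p_j(\mu_{s-1})$. So we may also assume that $\mu_{s-1}=\xi$. Then any $w$ with $w(Q_\lambda)=Q_\mu$ lies in the stabilizer of $\xi$, i.e., in the Weyl group $W_L$ of $L$.

By Thm.~\ref{thm:jordan}~(1), one has $\sL(\lambda)=\Delta\sL_{\mf l}(\bar\lambda)$, where $\sL_{\mf l}(\bar\lambda)$ is the simple highest-weight $\mf l_{s-1}$-module. Furthermore, \eqref{eq:shift} yields
\[
\sE(\lambda)=\sE_{\mf l}(\bar\lambda)\otimes\C_\epsilon,\qquad\epsilon\coloneqq\frac s2\sum_{\mf g_\alpha\subseteq\mf n}\alpha .
\]
Here $\epsilon$ is a $W_L$-invariant character of $\mf l$, which only depends on $\xi$. The same formulas hold for $\mu$. So (1) and (3) follow from the inductive hypothesis for $\mf l_{s-1}$, by Thm.~\ref{thm:jordan}~(2)--(4).

Finally, let $I\supseteq\Ann\sL(\lambda)$ be prime. Then $\phi(I)$ is a prime ideal containing $\Ann\sL_{\mf l}(\bar\lambda)$. By induction, it is the annihilator of a simple highest-weight $\mf l_{s-1}$-module $E$. Hence $I=\Ann\Delta E$, and $\Delta E$ is a simple highest-weight module.
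\end{proof}

\section{About localization}\label{sec:localization}

\subsection{Adapted irregular types}\label{sec:proofD}

In our normalization, the theorem of~\cite{BB} reads as follows: the map $U(\mf g)\to\Gamma(G/B,\mc D_{\lambda_0})$ is onto for all $\lambda_0\in\mf t^\vee$, and $G/B$ is $\mc D_{\lambda_0}$-affine if $(\lambda_0+\rho)(\alpha^\vee)\notin\mathbb Z_{\geq0}$ for all $\alpha\in\Phi^+$.

\begin{proof}[Proof of Thm.~\ref{thm:D}]
The case $s=1$, and the last assertion of (2), are the theorem just quoted. For $s\geq2$, put $\xi\coloneqq\lambda_{s-1}$ and $\mf p\coloneqq\mf p^{s-1}$. Then
\[
\mf n_s+\mf l\varpi^{s-1}\subseteq\mf h_Q\subseteq\mf p_s ,
\]
and the image of $\mf h_Q$ in $\mf l_{s-1}$ is the subalgebra attached to the adapted type $Q_{\bar\lambda}$. Let $X'$ be the corresponding homogeneous space for $L_{s-1}$.

The $\mc U$-module induced from $(\mf h_Q,\lambda)$ is obtained by applying $\Delta$ to the analogous $\mf l_{s-1}$-module, cf.~\S~\ref{sec:descent}. So (1) follows by induction, from Lem.~\ref{lem:sections} and Thm.~\ref{thm:jordan}~(2).

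For (2), we show that $X_Q$ is $\mc D_\lambda$-affine if and only if $X'$ is $\mc D_{\bar\lambda}$-affine. Let $f\colon X_Q\to G/P$ be the projection. Over the big cell $N^-\subseteq G/P$, one has
\begin{equation}\label{eq:product}
f^{-1}(N^-)\simeq N_s^-\times X',\qquad\mc D_\lambda\simeq\mc D_{N_s^-}\boxtimes\mc D_{\bar\lambda}.
\end{equation}
Indeed, this open set is homogeneous under $L_s\ltimes N_s^-$, and the two twists differ by a character of the whole Lie algebra of this group. Its inclusion $j$ in $X_Q$ is an affine morphism. Hence, for a quasicoherent $\mc D_{\bar\lambda}$-module $\mc M'$,
\[
H^i\bigl(X_Q,j_*(\mc O\boxtimes\mc M')\bigr)=\C[N_s^-]\otimes H^i(X',\mc M'),
\]
which gives one implication.

Conversely, let $X'$ be $\mc D_{\bar\lambda}$-affine, and let $\mc M\neq0$ be a quasicoherent $\mc D_\lambda$-module. The projection of~\eqref{eq:product} onto $X'$ is affine, and the translates of $N^-$ form an affine cover of $G/P$. It follows that $f_*\mc M\neq0$, and that $R^if_*\mc M=0$ for $i>0$.

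Now $\mf g\varpi^{s-1}$ acts trivially on $G/P$. So $f_*\mc M$ is a quasicoherent module for the commutative algebra $\C[\mf g]\otimes\mc O_{G/P}$, i.e., a quasicoherent sheaf on $\mf g\times G/P$. The relations~\eqref{eq:relations} coming from $\mf p\varpi^{s-1}\subseteq\mf h_Q$ say that it is scheme-theoretically supported on
\[
G\times^P(\xi+\mf n)\simeq G/L .
\]
This variety is affine. Hence $f_*\mc M$ has nonzero sections and no higher cohomology, and the same holds for $\mc M$.
\end{proof}

\subsection{The full jet scheme}\label{sec:proofB}

\begin{proof}[Proof of Thm.~\ref{thm:B}]
If (1) holds, then $Q$ is adapted, with $H_Q=B_s$ and $L_Q=T$. So Thm.~\ref{thm:D}, Lem.~\ref{lem:sections}, and Thm.~\ref{thm:A}~(3) give (3).

If (3) holds, then the left adjoint $\mc D_\lambda\otimes_{\mc U_{\chi_\lambda}}(-)$ is inverse to $\Gamma$. The unit $\mc U_{\chi_\lambda}\to\Gamma(\mc D_\lambda)$ is then bijective, and (2) follows from Lem.~\ref{lem:sections}. In turn, (2) implies (1) by Prop.~\ref{prop:negative}.

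Next, (1) implies (4) by Thm.~\ref{thm:A}~(2), since $Z$ has no nonregular element. And (4) implies (5), as the only ideal in question is then $\Ann\sL(\lambda)$.

Finally, assume (5). By Thm.~\ref{thm:A}~(1), one has $\mc U\ker\chi_\lambda=\Ann\sL(\mu)$ for some $\mu$. As in the proof of Thm.~\ref{thm:C}, we may suppose that $\sL(\mu)=\Delta E$, where $\mf l\varpi^{s-1}$ acts on $E$ through an element $\xi\in W\lambda_{s-1}$. By Thm.~\ref{thm:jordan}~(3), the ideal $\mf a_{G\xi}$ of the closed orbit of $\xi$ kills $\sL(\mu)$. But $\mc U_{\chi_\lambda}^{\leq0}=\C[Z]$, by Prop.~\ref{prop:central}. Hence $Z=G\xi$, and $\xi$ is regular.
\end{proof}

\appendix

\section{Proofs of the auxiliary lemmas}\label{sec:proofs}

\subsection{Proof of Lem.~\ref{lem:regular}}\label{proof:regular}

The ring $\gr M=\C[S\times\mf g^{s-1}]$ is a Cohen--Macaulay domain. Let $C$ be an irreducible component of the zero locus of $f_1,\dots,f_j$. It is stable under the rescaling of $\varpi$, so it meets $S\times\{0\}$, where all the $f_i$ vanish. If $C$ had codimension less than $j$, then cutting it by $f_{j+1},\dots,f_m$ would give a nonempty locus of codimension less than $m$. Hence $f_1,\dots,f_m$ is a regular sequence.

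Now, if the symbol $f$ of a central element $z$ acts injectively on the associated graded of a filtered module $M'$, then $\gr(zM')=f\gr M'$. Applying this $m$ times gives the equality. The piece of degree zero is $\C[S]\neq0$. \qed

\subsection{Proof of Lem.~\ref{lem:sections}}\label{proof:sections}

Put $M\coloneqq U(\mf k)\otimes_{U(\mf h)}\C_\lambda$. The fibre of the equivariant sheaf $\mc D_\lambda$ is the rational $H$-module $M\otimes\C_{-\lambda}$. Let $V$ be a finite-dimensional rational $K$-module. Then Frobenius reciprocity, the tensor identity, and~\eqref{eq:finite} give
\begin{align*}
\Hom_K\bigl(V,\Gamma(X,\mc D_\lambda)\bigr)&=\Hom_{\mf h}(V\otimes\C_\lambda,M)\\
&=\Hom_{\mf k}(V\otimes M,M)=\Hom_K\bigl(V,\mc L(M)\bigr).
\end{align*}
Both ends are identified with the second space by evaluating on the generator of $M$. So the composition is induced by the action map, which is therefore bijective. \qed

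\subsection{Proof of Lem.~\ref{lem:jordan}}\label{proof:jordan}

The variety $G_s/L_s=(G/L)_s$ is affine, since $G/L$ is. Let $\mf l'\subseteq\mf l$ be the open set of elements $y$ such that $\ad_y$ is invertible on $\mf g/\mf l$; it contains $Z'$.

The action map $G\times^L\mf l'\to\mf g$ has invertible differential, i.e., it is \'etale. Jets lift uniquely along \'etale maps, and so
\[
G_s\times^{L_s}\mf l'_s=(G\times^L\mf l')_s\simeq(G\times^L\mf l')\times_{\mf g}\mf g_s .
\]
Restricting to the closed subvariety $G\times^LZ'\simeq Z$ gives the first isomorphism.

The action map $N\times\mf l'\to\mf l'+\mf n$ is an isomorphism. Indeed, it can be inverted step by step along the descending central series of $\mf n$, because $\ad_y$ is invertible on each graded piece. Passing to jets, and restricting to $\mc Y\subseteq\mf l'_s$, gives the second isomorphism. \qed

\begin{thebibliography}{99}

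\bibitem{AS} H.~H.~Andersen and C.~Stroppel, \emph{Twisting functors on $\mathcal O$}, Represent. Theory \textbf{7} (2003), 681--699.

\bibitem{BL} V.~V.~Bavula and T.~Lu, \emph{Prime ideals of the enveloping algebra of the Euclidean algebra and a classification of its simple weight modules}, J. Math. Phys. \textbf{58} (2017), 011701.

\bibitem{BB} A.~Beilinson and J.~Bernstein, \emph{Localisation de $\mathfrak g$-modules}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 15--18.

\bibitem{BoBr} W.~Borho and J.-L.~Brylinski, \emph{Differential operators on homogeneous spaces.~I}, Invent. Math. \textbf{69} (1982), 437--476.

\bibitem{CFRW} D.~Calaque, G.~Felder, G.~Rembado, and R.~Wentworth, \emph{Wild orbits and generalised singularity modules: stratifications and quantisation}, preprint, 2024.

\bibitem{Ch} M.~Chaffe, \emph{Category $\mathcal O$ for Takiff Lie algebras}, Math. Z. \textbf{304} (2023), Paper No.~14.

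\bibitem{CRY} M.~Chaffe, G.~Rembado, and D.~Yamakawa, \emph{Wild genus-zero quantum de Rham spaces}, preprint, 2025.

\bibitem{CT} M.~Chaffe and L.~Topley, \emph{Category $\mathcal O$ for truncated current Lie algebras}, Canad. J. Math. \textbf{76} (2024), 1795--1821.

\bibitem{Di} J.~Dixmier, \emph{Enveloping algebras}, Grad. Stud. Math., vol.~11, Amer. Math. Soc., 1996.

\bibitem{Du75} M.~Duflo, \emph{Construction of primitive ideals in an enveloping algebra}, Lie groups and their representations (Budapest, 1971), Halsted, 1975, 77--93.

\bibitem{Du77} M.~Duflo, \emph{Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math. (2) \textbf{105} (1977), 107--120.

\bibitem{Du82} M.~Duflo, \emph{Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques}, Acta Math. \textbf{149} (1982), 153--213.

\bibitem{Ge} F.~Geoffriau, \emph{Homomorphisme de Harish-Chandra pour les alg\`ebres de Takiff g\'en\'eralis\'ees}, J. Algebra \textbf{171} (1995), 444--456.

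\bibitem{He} W.~H.~Hesselink, \emph{Cohomology and the resolution of the nilpotent variety}, Math. Ann. \textbf{223} (1976), 249--252.

\bibitem{Jo} A.~Joseph, \emph{Kostant's problem, Goldie rank and the Gelfand--Kirillov conjecture}, Invent. Math. \textbf{56} (1980), 191--213.

\bibitem{KST} E.~Karolinsky, A.~Stolin, and V.~Tarasov, \emph{Irreducible highest weight modules and equivariant quantization}, Adv. Math. \textbf{211} (2007), 266--283.

\bibitem{Ko} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem{MS} V.~Mazorchuk and C.~S\"oderberg, \emph{Category $\mathcal O$ for Takiff $\mathfrak{sl}_2$}, J. Math. Phys. \textbf{60} (2019), 111702.

\bibitem{MR} C.~Moeglin and R.~Rentschler, \emph{Sur la classification des id\'eaux primitifs des alg\`ebres enveloppantes}, Bull. Soc. Math. France \textbf{112} (1984), 3--40.

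\bibitem{Mu} M.~Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, with an appendix by D.~Eisenbud and E.~Frenkel, Invent. Math. \textbf{145} (2001), 397--424.

\bibitem{RT} M.~Ra\"is and P.~Tauvel, \emph{Indice et polyn\^omes invariants pour certaines alg\`ebres de Lie}, J. Reine Angew. Math. \textbf{425} (1992), 123--140.

\bibitem{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math., vol.~815, Springer, 1980.

\bibitem{Wi} B.~J.~Wilson, \emph{Highest-weight theory for truncated current Lie algebras}, J. Algebra \textbf{336} (2011), 1--27.

\bibitem{Zh} X.~Zhu, \emph{Induced modules and central character quotients for Takiff $\mathfrak{sl}_2$}, Comm. Algebra.

\end{thebibliography}

\end{document}
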